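# Solvability and normality of regular maps with a given number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Tian and Li proved that regular and orientably-regular maps with a prime-power number of vertices are solvable and, with listed exceptions, normal. We remove the restriction on the number n of vertices. We determine exactly which n force solvability and which force normality, and we describe the nonnormal maps. A nonsolvable orientably-regular map with n vertices exists if and only if n is divisible by q(q−1) or q(q+1) for some prime power q ≥ 4. For regular maps the answer is not closed under multiples: nonsolvable regular maps with 15 and with 375 vertices exist, but none has 75 vertices.

## 1. Introduction

Our maps lie on closed surfaces, may have multiple edges, and have $n\ge2$ vertices. For an orientably-regular map put $G=\mathrm{Aut}^+(\mathcal M)$, and for a regular map put $G=\mathrm{Aut}(\mathcal M)$. Let $\pi$ be the set of prime divisors of $n$, and write
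$$\bar G=G/O_\pi(G).$$
Following [DTL, LT], the map is *solvable* if $G$ is solvable. It is *normal* if $G$ has a normal Hall $\pi$-subgroup, that is, if $\bar G$ is a $\pi'$-group. We write $O(G)$ for the largest normal subgroup of odd order.

### Previous results

Du, Tian and Li [DTL] treated $n=p^k$. Such a map is solvable. It is normal unless $p=2$ and $\bar G\cong \mathbb Z_m\rtimes\mathbb Z_2$ or $\mathbb Z_m\rtimes\mathbb Z_2^2$, or $p=3$ and $\bar G\cong S_4$.

The strongest general extension we know is due to Li and Tian [LT], who proved the following.

* Orientably-regular maps with $n$ odd are solvable and normal.
* A regular map with $n$ odd is normal if and only if $G/O(G)$ is a 2-group. If it is nonsolvable, its only nonabelian composition factor is some $\mathrm{PSL}(2,q)$.
* If $G$ is assumed solvable, the list of nonnormal quotients in [DTL] remains valid for all $n$.

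Two related special classes have also been classified. Di, Guo and Li [DGL1, DGL2] treat rotary Cayley maps whose valency is coprime to $n$. Jones and Mačaj [JM] treat vertex-primitive regular maps.

These results do not determine which values of $n$ force solvability, or which force a regular map to be normal.

### New results

Put
$$\mathcal Q=\Big\{\tfrac{q(q-1)}2,\ \tfrac{q(q+1)}2 : q\ge4\text{ a prime power}\Big\}=\{6,10,15,21,28,36,45,55,66,78,91,120,\dots\}.$$
Let $v_p$ denote the $p$-adic valuation. Call $n$ **exceptional** if $n=15k$, where $k$ is odd, $v_5(k)\ne1$, and $v_p(k)\notin\{1,2\}$ for every prime $p\neq5$. The first exceptional numbers are $15,375,405,1215$.

**Theorem A (solvability).**

1. *A nonsolvable orientably-regular map with $n$ vertices exists if and only if $2d\mid n$ for some $d\in\mathcal Q$. It can then be chosen reflexible, with simple underlying graph.*
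2. *A nonsolvable regular map with $n$ vertices exists if and only if $n$ is divisible by a member of $\mathcal Q\setminus\{15\}$ or $n$ is exceptional. It can then be chosen nonorientable.*

**Theorem B (normality).**

1. *All orientably-regular maps with $n$ vertices are normal if and only if $n$ is odd.*
2. *All regular maps with $n$ vertices are normal if and only if $n$ is coprime to $6$ and is divisible by no member of $\mathcal Q$.*

For odd $q$, let $d(q)$ be the odd one of the two numbers $q(q\pm1)/2$.

**Theorem C (the nonnormal maps).**

1. *Let $n$ be odd. For a nonnormal regular map with $n$ vertices, there is an odd prime power $q$ with $d(q)\mid n$ such that*
$$\bar G\cong\mathrm{PGL}(2,q)\quad(q\ge3)\qquad\text{or}\qquad\bar G\cong\mathrm{PSL}(2,q)\quad(q\ge11).$$
*Conversely, $\mathrm{PGL}(2,q)$ with $q\neq5$ occurs for every odd multiple $n$ of $d(q)$. The group $\mathrm{PGL}(2,5)$ occurs exactly when $n$ is exceptional. Each listed $\mathrm{PSL}(2,q)$ occurs for $n=d(q)$.*

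2. *Let $n$ be even. For an orientably-regular (respectively, regular) map with $n$ vertices, $\bar G$ is a subdirect product of groups*
$$\mathbb Z_m\rtimes A,\quad G_1,\ \dots,\ G_s\qquad(s\ge0).$$
*Here $\gcd(m,n)=1$, and $A\le\mathrm{Aut}(\mathbb Z_m)$ is an elementary abelian 2-group of order at most $2$ (respectively, $4$). Each $G_i$ is almost simple, and the $\pi'$-parts of the orders of their socles are greater than $1$ and pairwise coprime. There are $d_i\in\mathcal Q$ such that $\prod_{i=1}^s(2d_i)$ divides $n$ (respectively, $2n$).*

No member of $\mathcal Q$ is a prime power, and $\mathrm{PGL}(2,3)\cong S_4$. So the case $n=p^k$ gives the main theorem of [DTL].

The "if" part of B(1), and the possible forms of $\bar G$ when $G$ is solvable, are due to [LT]. The $\mathrm{PSL}(2,q)$ examples are from [JM]. A more detailed form of C(2) for the Cayley maps mentioned above is in [DGL2]. We do not list the groups $G_i$ that occur in C(2).

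Prime powers have density $0$ and odd numbers have density $1/2$. In comparison, Theorem A gives the following.

**Corollary D.** *The integers $n$ for which all orientably-regular maps with $n$ vertices are solvable have lower density greater than $3/4$. For regular maps, the lower density is greater than $1/2$.*

The proofs use the classification of finite simple groups.

## 2. Preliminaries

We use the standard algebraic description of maps, as in [DTL, §2].

An **orientably-regular map** is a finite group $G=\langle\rho,\lambda\rangle$ with $\lambda$ an involution. Put $H=C=\langle\rho\rangle$. The map is reflexible if some automorphism of $G$ inverts $\rho$ and fixes $\lambda$. Its graph is simple if $C\cap C^\lambda=1$.

A **regular map** is a finite group $G=\langle r,t,\ell\rangle$ in which $r,t,\ell,t\ell$ are involutions. We call $(r,t,\ell)$ a *regular triple*, and put $H=\langle r,t\rangle$, $\rho=rt$ and $C=\langle\rho\rangle$. The map is orientable if and only if some homomorphism $G\to\{\pm1\}$ sends $r,t,\ell$ to $-1$.

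In both cases $n=|G:H|$. We keep this notation in quotients of $G$, where generators may become trivial. Every element of $H\setminus C$ is an involution inverting $C$. Hence every subgroup of $H$ of odd order lies in $C$.

For $K\le G$ and $N\trianglelefteq G$ we have
$$|G:K|=|G/N:KN/N|\cdot|N:N\cap K|.\tag{1}$$
We write $D_{2k}=\langle a,b\mid a^2,b^2,(ab)^k\rangle$ for the dihedral group of order $2k$, allowing $k=1,2$.

We use standard finite group theory [H, I], the odd order theorem, the solvability of outer automorphism groups of simple groups, and the following results.

**(F1)** [GW] If $G$ has dihedral Sylow 2-subgroups (four-groups included), then $G/O(G)$ is a 2-group, or is $A_7$, or has a normal subgroup of odd index isomorphic to $\mathrm{PSL}(2,q)$ or $\mathrm{PGL}(2,q)$ with $q$ odd.

**(F2)** [ABG] A nonabelian simple group with no subgroup $\mathbb Z_2^3$ is $\mathrm{PSL}(2,q)$, $\mathrm{PSL}(3,q)$ or $\mathrm{PSU}(3,q)$ with $q$ odd, or is $\mathrm{PSU}(3,4)$, $A_7$ or $M_{11}$.

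**(F3)** (Dickson; see [H, II.8] and [JM, §§4, 6].) Let $X=\mathrm{PGL}(2,q)$, $T=\mathrm{PSL}(2,q)$ and $\varepsilon=\pm1$.

* $X$ has a dihedral subgroup of order $2(q-\varepsilon)$ and index $q(q+\varepsilon)/2$. It is maximal if $q\ge4$ and $q\ne5$.
* If $q$ is even, then $X=T$, and involution centralizers are elementary abelian of order $q$.
* If $q$ is odd, every involution centralizer in $X$ or in $T$ has index $q(q\pm1)/2$. For an involution $t\in T$, the group $C_X(t)$ is dihedral of order $2(q-\delta)$, where $\delta=\pm1$ and $q\equiv\delta\pmod4$.
* If $q\ge5$ is odd, $T$ has no element of order $q\pm1$.

## 3. Groups with a cyclic subgroup of given index

Call an integer *admissible* if it is divisible by $2d$ for some $d\in\mathcal Q$, that is, by $q(q-1)$ or $q(q+1)$ for some prime power $q\geq4$. All multiples of $12$, $20$, $30$ and $56$ are admissible.

**Proposition 3.1.** *Suppose that a finite group has a cyclic subgroup of index $\nu$ and has $s$ nonabelian composition factors. Then $\nu$ is divisible by a product of $s$ admissible integers.*

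*Proof.* Apply (1) along a composition series. This writes $\nu$ as a product of indices of cyclic subgroups, one in each composition factor. So it suffices to show that every cyclic subgroup $Z$ of a nonabelian simple group $T$ has admissible index $\nu$. We may assume $12\nmid\nu$.

*Step 1: $T$ is one of*
$$\mathrm{PSL}(2,q),\quad\mathrm{PSL}(3,q),\quad\mathrm{PSU}(3,q),\quad\mathrm{Sz}(q),\quad A_7,\quad M_{11},\quad J_1.$$

If $4\nmid\nu$, a Sylow 2-subgroup of $T$ has a cyclic subgroup of index at most 2, and (F2) applies.

Otherwise $3\nmid\nu$, so the Sylow 3-subgroups of $T$ are cyclic. We use the classification.

* The groups $A_j$ with $j\ge6$, and the sporadic groups other than $J_1$, have noncyclic Sylow 3-subgroups [At].
* So do ${}^2G_2(q)$ for $q\ge27$, which contains $\mathrm{PSL}(2,q)$, and ${}^2F_4(q)'$, which contains $\mathrm{PSL}(3,3)$.
* The groups $\mathrm{Sp}(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are on our list as $\mathrm{PSL}(2,9)$, $\mathrm{PSU}(3,3)$ and $\mathrm{PSL}(2,8)$.
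* Every other simple group of Lie type not on the list has a subsystem subgroup of type $A_1A_1$. Its two factors commute, have orders divisible by 3, and have centres of order at most 2. So it contains $\mathbb Z_3^2$.

*Step 2: for the groups on the list, $\nu$ is admissible.* Let $p$ be the prime dividing $q$. The element orders below are taken from [H, II.8], [SF], [Sz] and [At].

(a) Let $T=\mathrm{PSL}(2,q)$ with $q\ge4$, and put $g=\gcd(2,q-1)$. Then $|T|=q(q^2-1)/g$, and $|Z|$ divides $(q\pm1)/g$ or $p$. In the first case $q(q\mp1)\mid\nu$. In the second, $\nu$ is a multiple of $|T|/p$. This number is $30$ for $q=4$ and is divisible by 12 otherwise.

(b) Let $T=\mathrm{PSL}(3,q)$ or $\mathrm{PSU}(3,q)$, with $\varepsilon=1$ or $-1$ respectively. Since $\mathrm{PSL}(3,2)\cong\mathrm{PSL}(2,7)$, we may take $q\ge3$. Put $\Phi=q^2+\varepsilon q+1$ and $g=\gcd(3,q-\varepsilon)$. Then $g\mid\Phi$ and
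$$|T|=q(q^2-1)\cdot q^2(q-\varepsilon)\Phi/g.$$
The order of $Z$ divides one of
$$(q^2-1)/g,\qquad\Phi/g,\qquad q-\varepsilon,\qquad p(q-\varepsilon)/g,\qquad 4\ \ (\text{for }p=2).$$
In the first case $q^3(q^3-\varepsilon)\mid\nu$, so $\nu$ is admissible. In all other cases $|Z|$ divides $q^2(q-\varepsilon)\Phi/g$. Then $\nu$ is divisible by $q(q^2-1)$, and hence by 12.

(c) Let $T=\mathrm{Sz}(q)$ with $q\ge8$. Then $|T|=q^2(q^2+1)(q-1)$, and $|Z|$ divides $q-1$, $4$ or $q^2+1$. In the first case $q^2(q^2+1)\mid\nu$. In the other two, $q(q-1)\mid\nu$.

(d) For the last three groups, each index in the table is divisible by 12, 20, 30 or 56.

| $T$ | element orders maximal under divisibility | corresponding indices |
|---|---|---|
| $A_7$ | 4, 5, 6, 7 | 630, 504, 420, 360 |
| $M_{11}$ | 5, 6, 8, 11 | 1584, 1320, 990, 720 |
| $J_1$ | 6, 7, 10, 11, 15, 19 | 29260, 25080, 17556, 15960, 11704, 9240 |

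This completes the proof. ∎

Vertex stabilizers in any map are cyclic or dihedral. So Proposition 3.1 also shows that, if no member of $\mathcal Q$ divides $n$, then every *vertex-transitive* map with $n$ vertices has a solvable automorphism group.

## 4. The structure of $\bar G$

The Fitting subgroup argument in the next lemma comes from [DTL, LT].

**Lemma 4.1.** *Let $G$ be a quotient of the group of a map with $n$ vertices.*

1. *Every normal $\pi'$-subgroup of $G$ lies in $H$.*
2. *Suppose that $G$ is solvable and $O_\pi(G)=1$. Suppose also that $n$ is even or that we are in the orientably-regular case. Then $C$ is a self-centralizing normal $\pi'$-subgroup, and $G=CA$, where $A=\langle\lambda\rangle$ or $\langle t,\ell\rangle$. If $n$ is even, then $G=C\rtimes A$ with $A$ acting faithfully.*

*Proof.* If $N$ is a normal $\pi'$-subgroup, then $|N:N\cap H|$ divides $n$ by (1), so it equals 1.

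In part 2, the Fitting subgroup $F$ is a $\pi'$-group, so $F\le H$. Either $H=C$ or $F$ has odd order, so $F\le C$. Then $C\le C_G(F)\le F$, which gives $C=F$ and $G=CA$. If $n$ is even, then $|C|$ is odd, so $C\cap A=1$. ∎

**Proof of Theorem C(2).** Replace $G$ by $\bar G$. For $p\notin\pi$, the group $C$ contains a Sylow $p$-subgroup of $G$. So these Sylow subgroups are cyclic.

Let $E$ be the product of the components of $G$. Since $O_\pi(G)=1$, the centre $Z(E)$ is a $\pi'$-group. By transfer, a prime for which $E$ has abelian Sylow subgroups cannot divide $|E'\cap Z(E)|$. As $E$ is perfect, $Z(E)=1$. Thus $E=T_1\times\dots\times T_s$ with each $T_i$ nonabelian simple.

No $T_i$ is a $\pi$-group, because $O_\pi(G)=1$. No prime outside $\pi$ divides two of the orders $|T_i|$, because its Sylow subgroups are cyclic. So the $T_i$ are pairwise nonisomorphic, and each is normal in $G$. Put $G_i=G/C_G(T_i)$. This group is almost simple with socle $T_i$.

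Let $R=C_G(E)=\bigcap_iC_G(T_i)$. Then $R\cap E=1$, so $R$ has no components, and therefore $C_R(F(R))\le F(R)$. The group $F(R)$ is a normal $\pi'$-subgroup of $G$ of odd order, so it is cyclic by Lemma 4.1(1). Hence $R$ is solvable. Since $G/ER$ embeds in $\prod_i\mathrm{Out}(T_i)$, the group $G/E$ is solvable.

Put $N/E=O_\pi(G/E)$. By Lemma 4.1(2), $G/N\cong\mathbb Z_m\rtimes A$ has the stated form. The normal subgroup $N\cap R$ embeds in $N/E$, so it is a $\pi$-group and hence trivial. Thus $G$ embeds subdirectly in $G/N\times G_1\times\dots\times G_s$. The divisibility statement follows from Proposition 3.1 applied to $C$. ∎

**Proposition 4.2.** *For a nonnormal regular map with $n$ odd, $\bar G$ is one of the groups listed in Theorem C(1), and $d(q)\mid n$. Moreover $O_\pi(G)=O(G)$.*

*Proof.* Replace $G$ by $\bar G$, and put $O=O(G)$. The subgroup $H$ has odd index, so it contains a Sylow 2-subgroup of $G$. That subgroup is dihedral or has order at most 2.

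The group $F(O)$ is a normal $\pi'$-subgroup of odd order, so $F(O)\le C$. Therefore $G/C_G(F(O))$ is abelian. It is generated by elements of order at most 2, so it is a 2-group. Hence the solvable group $O$ centralizes its Fitting subgroup. It follows that $O=F(O)\le C$, and $O$ is a $\pi'$-group.

If $G/O$ were a 2-group, the map would be normal. So the Sylow 2-subgroups have order at least 4, and (F1) applies. Since $G$ has no nontrivial quotient of odd order, $G/O$ is $A_7$, $\mathrm{PSL}(2,q)$ or $\mathrm{PGL}(2,q)$, with $q$ odd. In each case $(G/O)'$ contains a four-group.

Suppose $O\ne1$, and put $K=C_G(O)$. Then $K\ge G'$, so $K$ has noncyclic Sylow 2-subgroups. By (1), one of them lies in $K\cap H$. But the elements of $H\setminus C$ invert $O$, so $K\cap H=C$ is cyclic. This contradiction shows that $O=1$, which also proves the last assertion.

Now $G$ is not dihedral, so $r,t,\ell$ are distinct involutions. As $Z(G)=1$, the element $t$ does not commute with $r$. Also $4$ divides $|H|=2|\rho|$. So $\rho$ has even order at least 4. This excludes $\mathrm{PSL}(2,3)$ and $\mathrm{PSL}(2,5)$.

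The groups $A_7$, $\mathrm{PSL}(2,7)$ and $\mathrm{PSL}(2,9)\cong A_6$ have no regular triple. This is known from work of Nuzhin, and we include a proof.

* The first two are transitive subgroups of $A_7$. Each of $r,t,\ell$ is a product of two transpositions, and by transitivity these six transpositions must form a tree on seven points. But $t$ and $\ell$ commute and move a common point. So they produce a double edge or a 4-cycle.
* In $A_6$, after applying an automorphism, $\langle t,\ell\rangle$ is the regular four-group on $\{1,2,3,4\}$. Transitivity forces $r=(i\,5)(j\,6)$ with $i,j\le4$. All three generators then preserve the partition into $\{i,j\}$, $\{5,6\}$ and the remaining pair, so they do not generate $A_6$.

Finally, $H$ centralizes the involution $z$ of $C$. Thus $|G:C_G(z)|$ divides the odd number $n$. By (F3) it equals $d(q)$. ∎

## 5. Constructions

We start from maps with group $\mathrm{PGL}(2,q)$, as in [JM]. We then multiply the number of vertices by taking a parallel product, in the sense of Wilson [W], with a cycle. The cosets of $\mathrm{PSL}(2,q)$ containing the generators must be chosen correctly.

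**Lemma 5.1.** *Let $q\ge4$ and $\varepsilon=\pm1$, with $(q,\varepsilon)\ne(5,-1)$. Then $X=\mathrm{PGL}(2,q)$ has a regular triple $(r,t,\ell)$ with the following properties, where $T=\mathrm{PSL}(2,q)$:*

* *$rt$ has order $q-\varepsilon$;*
* *if $q$ is odd, then $rt\notin T$ and $\ell\notin T$;*
* *if $q\ne5$, then $t\in T$.*

*Proof.* For $q=5$, identify $X$ with $S_5$ and take
$$r=(12)(34),\qquad t=(13),\qquad\ell=(45).\tag{2}$$
These generate $S_5$, since the group they generate contains $(13),(35),(45),(24)$.

For $q\ne5$, let $D=\langle r,t\rangle$ be a maximal dihedral subgroup of order $2(q-\varepsilon)$. Any involution $\ell\in C_X(t)\setminus D$ completes a regular triple.

If $q$ is even, then $C_X(t)$ is elementary abelian of order $q\ge4$ and $|C_D(t)|=2$. So such an $\ell$ exists.

If $q\ge7$ is odd, then $rt\notin T$, so we may label the generators with $t\in T$. By (F3), $C_X(t)$ is dihedral of order $2(q-\delta)\ge16$, and its rotation subgroup is not contained in $T$. So at least four of its involutions lie outside $T$. At most two of these lie in $C_D(t)$, which has order 4 and contains $1$ and $t$. Choose $\ell$ among the others. ∎

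Every member of $\mathcal Q$ equals $q(q+\varepsilon)/2$ for a pair allowed in Lemma 5.1, because $10$ also arises from $q=4$.

**Proposition 5.2.** *Let $(q,\varepsilon)$ be as in Lemma 5.1, put $d=q(q+\varepsilon)/2$, and let $k\ge1$.*

1. *There is a nonsolvable reflexible orientably-regular map with $2dk$ vertices and simple underlying graph.*
2. *If $q\ne5$, there is a nonsolvable nonorientable regular map with $dk$ vertices. For odd $q$, its group maps onto $\mathrm{PGL}(2,q)$ with kernel of order $k$.*

*Proof.* In $X\times D_{2k}$ put
$$\rho=(rt,a),\qquad\lambda=(\ell,b),\qquad G=\langle\rho,\lambda\rangle.$$
The subgroup $\langle rt,\ell\rangle$ is normalized by $t$, so it has index at most 2 in $X$. It therefore contains $T$, and so equals $X$. Since $X''=T$ and $D_{2k}''=1$, we get $G''=T\times1$.

The quotient $G/G''$ is generated by two involutions whose product has order $k$. Hence $|G|=2k|T|$. Put $e=1$ for odd $q$ and $e=2$ for even $q$. Then $|G|=ek|X|$ and $|\rho|=e(q-\varepsilon)$, so
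$$|G:\langle\rho\rangle|=2dk.$$
Conjugation by $(t,1)$ inverts $\rho$ and fixes $\lambda$, so the map is reflexible.

The cyclic group $\langle rt\rangle\cap\langle rt\rangle^\ell$ is normal in $X$, hence trivial. So
$$\langle\rho\rangle\cap\langle\rho\rangle^\lambda\le1\times(\langle a\rangle\cap\langle a^b\rangle).$$
The left side is therefore trivial if $k\ge3$. It is also trivial if $q$ is odd, since $\langle\rho\rangle$ then projects injectively to $X$. If $q$ is even and $k\le2$, use instead the generators $(rt,1)$ and $(\ell,c)$ of $X\times\langle c\rangle$, where $c$ has order $k$. They give a reflexible map with $2dk$ vertices and simple graph. This proves part 1.

For part 2, use the group $G\le X\times D_{2k}$ for every $k$. Since $(t,1)\in G''$, the elements $(r,a),(t,1),(\ell,b)$ form a regular triple for $G$. This map has $dk$ vertices. It is nonorientable because $(t,1)\in G'$. For odd $q$ we have $|G|=k|X|$. ∎

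The next construction extends the examples with 3 and 9 vertices in [DTL, §5].

**Lemma 5.3.** *If $n$ is an odd multiple of 3, some regular map with $n$ vertices has $\bar G\cong S_4$.*

*Proof.* Let $G\le S_4\times D_{2n}$ be generated by
$$r=((13),a),\qquad t=((12)(34),1),\qquad\ell=((12),b).$$
Then $G$ projects onto $S_4$, and the normal closure of $t$ has order 4. Modulo that subgroup, $r\ell$ has order $\mathrm{lcm}(3,n)=n$. So $|G|=8n$, while $|H|=8$. The kernel of $G\to S_4$ has order $n/3$, and it equals $O_\pi(G)$. ∎

**Lemma 5.4.** *If $n$ is even, there are nonnormal orientably-regular maps and nonnormal regular maps with $n$ vertices.*

*Proof.* Choose $m\ge3$ coprime to $n$, and let $x$ have order $m$. Form
$$G=\langle x\rangle\rtimes(D_{2n}\times\langle t\rangle),$$
where $t$ has order 2, $a$ centralizes $x$, and both $b$ and $t$ invert $x$. This action is well defined because $n$ is even.

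The triple $(xat,t,b)$ is regular, and $\rho=xa$ has order $2m$. So the map has $n$ vertices. It is orientable, with $\mathrm{Aut}^+=\langle x\rangle\rtimes D_{2n}$. For both groups, the quotient by $O_\pi$ is $D_{2m}$, which is not a $\pi'$-group. ∎

## 6. The exceptional numbers

Proposition 5.2(2) omits $q=5$. We now settle that case.

**Proposition 6.1.** *Let $n$ be odd. A regular map with $n$ vertices and $G/O(G)\cong S_5$ exists if and only if $n$ is exceptional.*

### Necessity

Put $N=O(G)$. The image of $H$ in $S_5$ is dihedral of odd index, so it is $D_8$. By (1),
$$n=15k,\qquad k=|N:N\cap H|,$$
and $N\cap H$ is cyclic. Let $G_0$ be the preimage of $A_5$ in $G$.

*Step 1: $G_0$ is perfect.*

The image of $rt$ is a 4-cycle, so exactly one of $r,t$ maps to an even permutation. Suppose it is $t$. Then $t$ fixes exactly one of the five points. That point is fixed by $\ell$, which commutes with $t$. It is also fixed by $H$, whose image is a 2-group and so has a fixed point. This contradicts $G/N\cong S_5$. Hence $r\in G_0$.

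Let $P$ be the last term of the derived series of $G$. Then $G_0=PN$, so $G_0/P$ has odd order and $r\in P$. Thus $G/P$ is generated by the images of $t$ and $\ell$, and is a 2-group. Therefore $G_0=P$.

Now suppose that $n$ is not exceptional. Choose an odd prime $p$ such that either $p=5$ and $v_p(k)=1$, or $p\ne5$ and $v_p(k)\in\{1,2\}$.

*Step 2: $G_0$ centralizes every chief factor $V$ of $G$ that lies within $N$ and is a $p$-group.*

Write $|V|=p^j$. By (1), $V$ has a cyclic subgroup of index dividing $k$. Since $V$ is elementary abelian, $j\le v_p(k)+1$. So either $j\le2$, or $j=3$ and $p\ne5$.

Let $K=C_G(V)$. If $K\not\le N$, then $KN\ge G_0$, so $G/K$ is solvable. Step 1 then gives $G_0\le K$, as required.

Suppose instead that $K\le N$. Then $Y=G/K\le\mathrm{GL}(j,p)$ maps onto $S_5$ with kernel of odd order.

If $j\le2$, the perfect group $G_0/K$ lies in $\mathrm{SL}(j,p)$, which has at most one involution. But $G_0/K$ contains a four-group, a contradiction.

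So $j=3$ and $p\neq5$. Let $Q$ be a Sylow 5-subgroup of $Y$. By the Frattini argument, $N_Y(Q)$ maps onto a Sylow 5-normalizer $\mathbb Z_5\rtimes\mathbb Z_4$ of $S_5$. Hence some $y\in N_Y(Q)$ induces on $Q$ an automorphism of order divisible by 4.

On the other hand, representations of $Q$ over $\overline{\mathbb F}_p$ are completely reducible, and the irreducible degrees are powers of 5. So $V\otimes\overline{\mathbb F}_p$ is a sum of three linear characters of $Q$. The element $y$ permutes these characters, so $y^6$ fixes each of them. Since $Q$ acts faithfully, $y^6$ centralizes $Q$. This is again a contradiction, and Step 2 follows.

*Step 3: the contradiction.*

By Step 2, $N$ centralizes all of its own chief factors of $p$-power order. So $N$ has a normal $p$-complement [H, VI.5.4]. As $p$ divides $|N|$, some chief factor of $G$ of the form $N/B$ is a $p$-group.

By Steps 1 and 2, $G_0/B$ is a perfect central extension of $A_5$ by the nontrivial $p$-group $N/B$. This is impossible, because the Schur multiplier of $A_5$ has order 2.

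### Sufficiency

Let $S=S_5$, with the triple (2). Let $W\subset\mathbb Q^5$ be the sum-zero submodule of the permutation module. The modules
$$W_4=W\otimes\mathrm{sgn},\qquad W_6=\textstyle\bigwedge^2W$$
are irreducible, of dimensions 4 and 6. We identify $W_4$ with $W$ as a vector space.

*Step 1: multiplying the number of vertices by $m^4$.*

The vector $u=e_1-e_3\in W_4$ is fixed by $t$ and negated by $\ell$. So in the affine group $W_4\rtimes S$, the element $\ell'=u\ell$ is an involution commuting with $t$. Put $\Delta=\langle r,t,\ell'\rangle$.

The fixed vectors of $t$ in $W_4$ are the multiples of $u$, and $r$ fixes none of them except $0$. Since $\ell'$ moves $0$, the group $\Delta$ has no fixed point. A finite affine group fixes the barycentre of an orbit, so $\Delta$ is infinite.

The translation subgroup $L=\Delta\cap W_4$ has index 120 in $\Delta$. It is therefore nonzero and finitely generated, and it is $S$-invariant. By irreducibility, $L\cong\mathbb Z^4$.

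For odd $m\ge1$ put $Y_m=\Delta/mL$. This group has order $120m^4$ and maps onto $S$. It has the regular triple $(r,t,\ell')$, with $rt$ of order 4.

*Step 2: covers branched at the vertices.*

Call $(U,w)$ a *pair of index $k_0$* if:

* $U$ is a finite $\mathbb ZS$-module of odd order, generated as a module by $w$;
* both $r$ and $t$ negate $w$;
* the cyclic group $\langle w\rangle$ has index $k_0$ in $U$.

Given such a pair, let $Y_m$ act on $U$ through $S$. In $G=U\rtimes Y_m$ consider the triple $(wr,t,\ell')$. The element $wr$ is an involution. The elements $w$ and $rt$ commute and have coprime orders. So $\rho=w\cdot rt$ has order $4|w|$, and $w$ is a power of $\rho$.

The triple therefore generates $G$ and is regular. We have $G/O(G)\cong S_5$, and the number of vertices is
$$\frac{120m^4|U|}{8|w|}=15k_0m^4.\tag{3}$$

*Step 3: a supply of pairs.*

Both $r$ and $t$ negate each of the vectors
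$$w_4=e_1-e_2+e_3-e_4\in W_4,\qquad w_6=(e_1-e_3)\wedge(e_2-e_4)\in W_6.$$
For $i=4,6$, the module $L_i=\mathbb ZS\,w_i$ is a lattice of rank $i$. Let $p$ be an odd prime. Since $w_i$ generates $L_i$, it does not lie in $pL_i$. So its image in $L_i/p^jL_i$ has order $p^j$, and we obtain a pair of index $p^{j(i-1)}$. In particular, the indices $p^3$, $p^5$ and $p^6$ occur.

The index $25$ also occurs. Take the sum-zero vectors of $\mathbb F_5^5$ modulo the constant vectors, and twist by the sign character. This module is irreducible of order $5^3$, and $w_4$ has nonzero image in it.

The zero module gives index 1. A direct sum of pairs belonging to distinct primes is again a pair, and the indices multiply.

Every integer at least 3 is obtained from one of $0,3,5,6$ by adding a nonnegative multiple of 4. So if $15k$ is exceptional, then $k=k_0m^4$, where $m$ is odd and $k_0$ is the index of a pair. Now (3) gives the required map. ∎

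## 7. Proofs of the main results

Theorem C(2) was proved in Section 4. We will use the following observation. A normal map with $n$ odd is solvable, because $O_\pi(G)$ has odd order and $\bar G$ is a quotient of $H$ by Lemma 4.1(1).

**Theorem C(1).** The first assertion is Proposition 4.2. The assertions on the occurrence of $\mathrm{PGL}(2,q)$ follow from:

* Lemma 5.3, for $q=3$;
* Propositions 4.2 and 6.1, for $q=5$;
* Proposition 5.2(2) with $k=n/d(q)$, for $q\ge7$.

For odd $q\ge11$, Jones and Mačaj [JM, Theorems 4.2 and 4.3] give a regular map with group $\mathrm{PSL}(2,q)$ and vertex stabilizer of order $q-\delta$, with $\delta$ as in (F3). It has $d(q)$ vertices. ∎

**Theorem A.** Part 1 follows from Propositions 3.1 and 5.2(1).

In part 2, existence follows from Propositions 5.2(2) and 6.1. The maps of Proposition 6.1 are nonorientable by part 1, since they are nonsolvable and $n$ is odd.

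Conversely, take a nonsolvable regular map with $n$ vertices. Since $|G:C|=2n$, Proposition 3.1 shows that some member of $\mathcal Q$ divides $n$. Suppose that 15 is the only one. Then $6\nmid n$, so $n$ is odd and the map is nonnormal. In Proposition 4.2 we have $q\ge5$, because $G$ is nonsolvable. Thus $d(q)\in\mathcal Q$, which forces $d(q)=15$ and $G/O(G)\cong S_5$. By Proposition 6.1, $n$ is exceptional. ∎

**Theorem B.** Lemma 5.4 settles both parts for even $n$. Let $n$ be odd.

In the orientably-regular case, $G$ is solvable by Theorem A(1). By Lemma 4.1(2), the image of $C$ is a $\pi'$-subgroup of index at most 2 in $\bar G$. This index is odd, so the map is normal.

In the regular case, a nonnormal map forces $n$ to be divisible by $d(3)=3$ or by a member of $\mathcal Q$, by Proposition 4.2. Conversely, if $3\mid n$, Lemma 5.3 gives a nonnormal map. If $3\nmid n$ and some $d\in\mathcal Q$ divides $n$, then $d\ne15$. Theorem A(2) then gives a nonsolvable map, which is nonnormal. ∎

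**Corollary D.** Splitting according to whether $v_2(n)$ is $1$, $2$ or at least $3$, the integers divisible by one of $12,20,30,42,56$ have density
$$\frac14\cdot\frac{11}{105}+\frac18\cdot\frac7{15}+\frac18\cdot\frac{19}{35}=\frac{16}{105}.$$
Every other admissible integer is divisible by $110$, by $182$, or by $q(q\pm1)$ for a prime power $q\ge17$. We have
$$\frac1{q(q-1)}+\frac1{q(q+1)}=\frac1{q-1}-\frac1{q+1}.$$
The sum of these terms over all odd $q\ge17$ is $1/16$. Their sum over $q=32,64,128,\dots$ is less than $0.003$. So the admissible integers have upper density at most
$$\frac{16}{105}+\frac1{110}+\frac1{182}+\frac1{16}+0.003<\frac14.$$
A nonsolvable orientably-regular map requires $n$ to be admissible, and a nonsolvable regular map requires $2n$ to be admissible. Both bounds follow. ∎
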